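\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Switchings and forced periodicity of perfect colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a perfect coloring of $\Z^d$ the color of a cell determines how many cells of each color lie in its neighborhood. Herva and Kari gave a determinant condition under which all perfect colorings of $\Z^2$ with a given neighborhood and matrix are two-periodic, and they asked for an analogue in higher dimensions. We give a condition that is necessary and sufficient in every dimension: all the colorings are strongly periodic if and only if no two of them differ only inside a hyperplane. Otherwise there are continuum many colorings. We also extend the determinant condition to every dimension and weaken it to the distinctness of the columns of a matrix. In the plane we prove that forced periodicity is decidable, both for a given matrix and for all matrices at once. When it holds for a neighborhood that generates $\Z^2$, the number of colorings is at most linear in the number of colors. In dimension three forced periodicity for a given matrix is undecidable, and the linear bound fails.
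\end{abstract}

\section{Introduction}

Let $D\subseteq\Z^d$ be a finite shape and let $\B=(b_{ij})$ be an $n\times n$ matrix of non-negative integers. A coloring of $\Z^d$ is a \emph{$(D,\B)$-coloring} if $u+D$ contains exactly $b_{ij}$ cells of color $i$ whenever $u$ has color $j$. Such colorings are called \emph{$D$-perfect}. They include perfect codes, multiple coverings and translational tilings by one tile. We say that $(D,\B)$ \emph{forces periodicity} if every $(D,\B)$-coloring has $d$ linearly independent periods.

Forced periodicity in particular planar grids was established by Axenovich \cite{Ax} and Puzynina \cite{Pu09}. Herva and Kari \cite{HK} found a general condition in terms of the Laurent polynomial $f_D=\sum_{v\in D}X^{-v}$. Their main theorem concerns $d=2$. If there is an integer $t_0$ such that $f_D-t$ has no line polynomial factors for any complex $t\ne t_0$, then $(D,\B)$ forces periodicity whenever $\det(\B-t_0\I)\neq0$. If there are no such factors for any $t$, then all $D$-perfect colorings are two-periodic. They asked whether there is an analogous theorem in arbitrary dimension. For scalar annihilators, Kari \cite{Ka} has given a sufficient condition in every dimension in terms of their supports.

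We answer this question in Theorem~\ref{matrix}. The theorem needs no assumption on the shape, and in the situation above it replaces $\det(\B-t_0\I)\neq0$ by the weaker requirement that the columns of $\B-t_0\I$ are distinct. Even this requirement is not necessary, and Theorem~\ref{main} gives the exact condition: periodicity is forced if and only if there is no \emph{switching}, that is, no pair of distinct colorings that agree outside a hyperplane. The prototype is Puzynina's theorem \cite{Pu04} that the non-periodic perfect colorings of radius one in the square grid come from shifting two-colored diagonals. The role of equal columns in that grid is studied in \cite{Pu04,Kr}.

In the plane we make the condition effective. One can decide whether $(D,\B)$ forces periodicity (Theorem~\ref{decide}) and whether all $D$-perfect colorings are two-periodic (Theorem~\ref{shape}). Thus we determine exactly when each of the two conclusions of Herva and Kari holds. The closest earlier result known to us is an algorithm of Greenfeld and Tao \cite{GT21} that decides whether a planar tile has a tiling without any period. Moreover, if $D$ generates $\Z^2$, then there are either at most $C(D)\,n$ or continuum many $(D,\B)$-colorings (Theorem~\ref{gap}). Both this bound and the first decidability result fail in $\Z^3$.

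We use the algebraic approach of Kari and Szabados \cite{KS} and the half space argument of Boyle and Lind \cite{BL}. Decomposing a solution by averaging, and studying the summands modulo one, are ideas from the work of Bhattacharya \cite{Bh} and Greenfeld and Tao \cite{GT21,GT25} on periodic tilings and multi-tilings.

\subsection*{The structure of the paper}

Sections~\ref{prelim} and~\ref{algebra} contain the definitions and the algebraic tools. In Section~\ref{exceptional} we introduce the values that take the place of $t_0$. Section~\ref{forced} gives the conditions for forced periodicity and applies them to grids. In Section~\ref{number} we count colorings, and in Section~\ref{plane} we show that planar switchings can be found in two-periodic colorings. Decidability is treated in Section~\ref{algorithms}.

\section{Preliminaries}\label{prelim}

\subsection*{Configurations and subshifts}

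A \emph{configuration} is a function on $\Z^d$ with finitely many values. It is \emph{integral} if its values lie in $\Z^n$, and then its coordinates are called \emph{layers}. It is \emph{strongly periodic}, or \emph{two-periodic} when $d=2$, if its periods form a subgroup of finite index. A one-dimensional configuration that satisfies a non-trivial linear recurrence is periodic. Distances refer to the maximum norm unless stated otherwise.

A \emph{subshift} is a closed translation-invariant set of configurations over a finite alphabet. Every non-empty subshift contains a minimal one, and an infinite minimal subshift has the cardinality of the continuum. By Birkhoff's recurrence theorem, the translates of a configuration by the multiples of a vector $v$ have a limit point that is \emph{recurrent along $v$}: each symbol that occurs on a progression $u+\Z v$ occurs there with bounded gaps.

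\subsection*{Perfect colorings}

Laurent polynomials in $X=(x_1,\dots,x_d)$, with scalar or matrix coefficients, act on functions $c\colon\Z^d\to\C^n$ by $(X^vc)(u)=c(u-v)$. We say that $f$ \emph{annihilates} $c$ if $fc=0$. Throughout, $D$ is finite and contains a non-zero vector. As in \cite{HK}, we identify the colors with the basis vectors $\e_1,\dots,\e_n$ of $\Z^n$. The $(D,\B)$-colorings are then the configurations over this alphabet that satisfy
\begin{equation}\label{eq}
f_Dc=\B c .
\end{equation}
They form a subshift $\Sol(D,\B)$, and they need not use all the colors. Every solution of \eqref{eq} satisfies $Q(f_D)c=Q(\B)c$ for all $Q\in\C[t]$. Hence it is annihilated by the non-zero polynomial $\det(f_D\I-\B)$.

A \emph{switching} is a pair of distinct $(D,\B)$-colorings that agree outside the hyperplane $a^\perp$ for some non-zero $a\in\Z^d$. For non-zero $a\in\R^d$ and $b\in\R$ we define the \emph{slice}
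\[
f_{a,b}=\sum_{v\in D,\ \ip{v}{a}=b}X^{-v}.
\]

\section{Algebraic concepts}\label{algebra}

A \emph{torsion point} of $(\C^*)^d$ is a point whose coordinates are roots of unity. A \emph{torsion coset} is a set
\[
Z(\zeta,H)=\{z\in(\C^*)^d \mid z^h=\zeta^h \text{ for all } h\in H\},
\]
where $\zeta$ is a torsion point and $H$ is a subgroup with $\Z^d/H$ torsion-free. It is an irreducible variety, its ideal is generated by the polynomials $X^h-\zeta^h$, and its torsion points are Zariski dense. See \cite[Chapter 3]{BG} for subgroups of tori.

Let $V(c)\subseteq(\C^*)^d$ be the common zero set of the scalar annihilators of $c$. The next lemma combines the dilation argument of \cite{KS} with averaging as in \cite{Bh,GT25}. Annihilator ideals in the plane are described in \cite{KS}, and torsion zeros also appear in a theorem of Austin presented in \cite{GT25}.

\begin{lemma}\label{cosets}
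Let $c$ be an integral configuration. The irreducible components $Z_1,\dots,Z_m$ of $V(c)$ are torsion cosets, and every polynomial that vanishes on $V(c)$ annihilates $c$. Moreover, $c=c_1+\dots+c_m$, where $c_j$ is bounded and is annihilated by the ideal $I_j$ of $Z_j$ and by every matrix polynomial that annihilates $c$.
\end{lemma}

\begin{proof}
The ideal of scalar annihilators is generated by finitely many integer polynomials $f$. For a prime $p$ we have $f(X^p)c\equiv f^pc=0\pmod p$, and $f(X^p)c$ is bounded independently of $p$. So $f(X^p)c=0$ for all primes $p$ above some $p_0$. With $q=p_0!$ it follows that $z^{1+kq}\in V(c)$ for all $z\in V(c)$ and $k\ge0$.

The Zariski closure of the semigroup $\{z^{kq}\}$ is an algebraic group. Its identity component $T$ is a subtorus that contains a positive power of $z$, and $zT\subseteq V(c)$. As $T$ is divisible, $zT$ is a torsion coset. Thus $V(c)$ is a union of torsion cosets. There are only countably many of them, and an irreducible complex variety is not a countable union of proper subvarieties. Hence each component is a torsion coset $Z_j=Z(\zeta_j,H_j)$.

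For bounded $\varphi$, let $(\pi_j\varphi)(u)$ be the value of a fixed invariant mean on $H_j$ at the function $h\mapsto\zeta_j^{-h}\varphi(u-h)$. The operator $\pi_j$ commutes with all matrix polynomials. Its image is annihilated by $I_j$, and it fixes every bounded function annihilated by $I_j$. Therefore, if a product of ideals $JI_j$ annihilates $\varphi$, then $J$ annihilates $\varphi-\pi_j\varphi$. By the Nullstellensatz some power of $I_1\cdots I_m$ annihilates $c$. Removing its factors one at a time gives the decomposition. A polynomial that vanishes on $V(c)$ annihilates every $c_j$, and hence $c$.
\end{proof}

In particular, if $Q(f_D)c=0$ for some non-zero $Q$, then $f_D$ is constant on each component of $V(c)$. If $c$ satisfies \eqref{eq}, these constants are eigenvalues of $\B$.

\begin{lemma}\label{half}
Let $\delta$ be an integral configuration with $Q(f_D)\delta=0$ for some non-zero $Q\in\C[t]$. If $\delta$ vanishes on a half space with normal $a\in\R^d$, then $f_{a,b}\delta=0$ for all $b\neq0$.
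\end{lemma}

\begin{proof}
Let $Z=Z(\zeta,H)$ be a component of $V(\delta)$, and let $g$ vanish on the other components but not on all of $Z$. Then $g\delta\neq0$, and $(X^h-\zeta^h)g\delta=0$ for $h\in H$. So the support of $g\delta$ is $H$-invariant. It also avoids a half space with normal $a$, whence $H\perp a$. Consequently, for $z\in Z$ and $\theta\in\R$, the point with coordinates $z_j\exp(i\theta a_j)$ lies in $Z$. The value $\sum_b f_{a,b}(z)\exp(-i\theta b)$ of $f_D$ at this point is thus independent of $\theta$. Hence $f_{a,b}(z)=0$ for $b\ne0$, and Lemma~\ref{cosets} gives the claim.
\end{proof}

\begin{lemma}\label{cut}
Let $c,c+\delta\in\Sol(D,\B)$, and assume that $f_{a,b}\delta=0$ for all $b\ne0$. Let $\delta'$ equal $\delta$ on some union of hyperplanes with normal $a$ and zero elsewhere. Then $\delta'$ satisfies \eqref{eq}, and $c+\delta'\in\Sol(D,\B)$.
\end{lemma}

\begin{proof}
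We also have $f_{a,0}\delta=\B\delta$. At any given cell, this equation and each equation $f_{a,b}\delta=0$ involve the values of $\delta$ on a single hyperplane with normal $a$. So they hold for $\delta'$, and their sum is \eqref{eq}. Every value of $c+\delta'$ is a value of $c$ or of $c+\delta$.
\end{proof}

\section{Exceptional values of a shape}\label{exceptional}

We call $\lambda\in\C$ an \emph{exceptional value} of $D$ if $f_D$ is identically $\lambda$ on a torsion coset of positive dimension. Equivalently, it is identically $\lambda$ on a curve $\zeta s^a=(\zeta_1s^{a_1},\dots,\zeta_ds^{a_d})$, where $\zeta$ is a torsion point and $a\in\Z^d$ is non-zero. This means that
\begin{equation}\label{exc}
f_{a,0}(\zeta)=\lambda\qquad\text{and}\qquad f_{a,b}(\zeta)=0\ \text{ for all } b\ne0 .
\end{equation}
Let $E(D)$ be the set of exceptional values. In the plane, $\lambda\in E(D)$ if and only if $f_D-\lambda$ has a line polynomial factor $X^v-\omega$ with $v$ primitive and $\omega$ a root of unity.

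\begin{lemma}\label{planar}
Let $D$ generate $\Z^2$. Then $|E(D)|\le|D|^2\diam D$, and one can compute $q_0\geq1$ with the following property. If $v\perp a$ is primitive and a non-zero integral configuration $\delta$ is annihilated by all $f_{a,b}$ with $b\neq0$, then $\|v\|\le\diam D$ and $\delta$ is $q_0v$-periodic.
\end{lemma}

\begin{proof}
Given $v\perp a$, some slice with $b\ne0$ is non-zero. It has the form $X^u\phi(X^v)$, where $\phi(0)\ne0$ and $\deg\phi\le\diam D$. The polynomial $\phi$ is constant unless $v$ is parallel to a difference of two points of $D$. In \eqref{exc} the number $\zeta^v$ is a root of $\phi$ and determines $\lambda$, which gives the bound. On each component of $V(\delta)$ the function $z^v$ is a root of $\phi$, so it is constant and a root of unity. By Lemma~\ref{cosets} we can take for $q_0$ a common multiple of the orders of these finitely many roots.
\end{proof}

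We use Mann's theorem \cite{Ma}: if $k$ roots of unity have sum zero and no proper non-empty subsum vanishes, then their ratios have orders dividing $k!$.

\begin{lemma}\label{mann}
One can compute $K=K(D)\ge1$ such that for every $\lambda\notin E(D)$ at most $K$ torsion points satisfy $f_D=\lambda$.
\end{lemma}

\begin{proof}
Fix one solution $\eta$, and let $M=(2|D|)!$. For any solution $\zeta$, partition the terms of $\sum_{v\in D}\zeta^{-v}-\sum_{v\in D}\eta^{-v}$ into minimal vanishing subsums. Let $H$ be generated by the vectors $v-v'$ for which $\zeta^{-v}$ and $\zeta^{-v'}$ share a part, together with the vectors $v$ for which $\zeta^{-v}$ shares a part with a term of the second sum. A non-zero integer vector $a\perp H$ would satisfy \eqref{exc}, so $H$ has finite index. By Mann's theorem the partition and $\eta$ determine $\zeta^{Mh}$ for all $h\in H$. This leaves at most $[\Z^d:MH]$ choices of $\zeta$ for each of the finitely many partitions.
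\end{proof}

\section{Forced periodicity in arbitrary dimension}\label{forced}

\begin{theorem}\label{main}
For every $d$, $D$ and $\B$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every $(D,\B)$-coloring is strongly periodic.
\item[(ii)] There is no switching.
\item[(iii)] There are finitely many $(D,\B)$-colorings.
\item[(iv)] There are fewer than continuum many $(D,\B)$-colorings.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i) and (iv). Also (i) implies (ii), because a non-zero strongly periodic configuration is not supported in a hyperplane. It remains to refute (ii) and (iv) when $\Sol=\Sol(D,\B)$ is infinite.

By compactness there are colorings $c_k\neq c_k'$ that agree on the ball of radius $k$ around the origin. Following \cite{BL}, let $u_k$ be a cell of least Euclidean length $|u_k|$ where they differ, and translate $u_k$ to the origin. Along a subsequence, $u_k/|u_k|$ tends to a vector $a$ and the translated pairs tend to a pair $c,c'\in\Sol$. These colorings differ at the origin and agree wherever $\ip{u}{a}<0$. By Lemmas~\ref{half} and~\ref{cut} we may replace $c$ by $c'$ on $a^\perp$ alone. The group $a^\perp\cap\Z^d$ has rank less than $d$, so it is orthogonal to a non-zero integer vector. We have found a switching $(c,c+\delta)$, and (ii) fails.

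The non-isolated points of $\Sol$ form a non-empty subshift. Take a minimal subshift in it. If this is infinite, then (iv) fails. Otherwise some strongly periodic coloring is not isolated, and we use it as every $c_k$ above. Then $c$ is one of its translates, so $c$ has a period $h$ outside the hyperplane of the switching. The configurations $c+\sum_{j\in J}X^{jh}\delta$ for $J\subseteq\Z$ are distinct elements of $\Sol$, and again (iv) fails.
\end{proof}

Next we give a sufficient condition that can be read from the matrix. Let
\[
P(t)=\prod_{\lambda}(t-\lambda),
\]
where $\lambda$ runs over the distinct eigenvalues of $\B$ that belong to $E(D)$.

\begin{theorem}\label{matrix}
For every $(D,\B)$-coloring $c$ of $\Z^d$, the configuration $P(\B)c$ is strongly periodic. Hence $(D,\B)$ forces periodicity whenever the columns of $P(\B)$ are distinct, and in particular whenever no eigenvalue of $\B$ is exceptional.
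\end{theorem}

\begin{proof}
The polynomial $P(f_D)$ vanishes on all components of $V(c)$ of positive dimension. The other components are torsion points, of orders dividing some $q$. By Lemma~\ref{cosets} we have $(X^{qh}-1)P(f_D)c=0$ for all $h\in\Z^d$, and $P(f_D)c=P(\B)c$. At a cell of color $j$ the value of $P(\B)c$ is the $j$th column of $P(\B)$.
\end{proof}

Under the hypotheses of \cite{HK} we have $E(D)\subseteq\{t_0\}$ or $E(D)=\emptyset$, so Theorem~\ref{matrix} contains the main theorem of that paper. For the king grid, two-periodicity was obtained in \cite{HK} when $d=2$ and $\det\B\ne0$. We get the following.

\begin{corollary}
Let $D=\{-r,\dots,r\}^d$ with $r,d\geq1$. If the columns of $\B$ are distinct, then every $(D,\B)$-coloring is strongly periodic.
\end{corollary}

\begin{proof}
We have $f_D=\prod_j(x_j^{-r}+\dots+x_j^r)$. On a curve $\zeta s^a$ some factor is not a unit of $\C[s^{\pm1}]$. Hence $E(D)\subseteq\{0\}$.
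\end{proof}

In the square grid all perfect colorings of radius $r\ge2$ are two-periodic \cite{Pu09}. The threshold in the cubic grid is different.

\begin{corollary}
Let $r\ge1$ and $D=\{u\in\Z^3\mid |u_1|+|u_2|+|u_3|\le r\}$. All $D$-perfect colorings are strongly periodic if and only if $r\ge4$.
\end{corollary}

\begin{proof}
The polynomial $f_D$ is the coefficient of $z^r$ in
\[
\frac1{1-z}\prod_{j=1}^3\frac{1-z^2}{(1-zx_j)(1-zx_j^{-1})}.
\]
Let $r\ge4$, and suppose that $f_D(\zeta s^a)$ is constant. We may assume that $a$ is primitive and $a_1\ge a_2\ge a_3\ge0$. Let $k$ of the coordinates equal $a_1$, and put $\sum_m h_mz^m=\prod_{j\le k}(1-\zeta_jz)^{-1}$. The numbers $h_0=1,h_1,\dots$ satisfy a reversible recurrence of order $k$, so no $k$ consecutive ones vanish. The coefficient of $s^{ra_1}$ gives $h_r=0$, and so $k\ge2$. If $k=2$ and $a_3>0$, then the coefficient of $s^{(r-1)a_1+a_3}$ is $\zeta_3h_{r-1}\neq0$. Thus $a=(1,1,1)$ or $a=(1,1,0)$.

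Let $\sum_m g_mz^m$ be $(1+z)(1-z^2)^2$ in the first case, and this divided by $(1-\zeta_3z)(1-\bar\zeta_3z)$ in the second. The coefficient of $s^{r-m}$ is $\sum_jh_{r-m+j}\bar h_jg_{m-2j}$. For $m=1,2,3$ we obtain
\[
g_1h_{r-1}=0,\qquad g_2h_{r-2}+\bar h_1h_{r-1}=0,\qquad g_3h_{r-3}+g_1\bar h_1h_{r-2}=0 .
\]
In the first case $g_1=1$ and $g_2=-2$, so $h_r=h_{r-1}=h_{r-2}=0$. In the second case $h_{r-1}\neq0$, so $g_1=1+\zeta_3+\bar\zeta_3=0$, and then $g_2=-3$ and $g_3=1$. The recurrence and $h_r=0$ give $h_{r-2}=\bar h_1h_{r-1}$, so $h_{r-2}=h_{r-3}=0$. Both cases are impossible. Hence $E(D)=\emptyset$, and Theorem~\ref{matrix} applies.

For $r=2$, color $u$ by $u_2+2u_3+\sigma(u_1+u_2+u_3)$ modulo 3, where $\sigma$ is arbitrary. This is perfect, because $v_2+2v_3$ is equidistributed modulo 3 on each set $\{v\in D\mid v_1+v_2+v_3=b\}$ with $b\ne0$. For $r\in\{1,3\}$, color $u$ by $\psi(u)=\sigma(u_1+u_2)(-1)^{u_2}\left(\frac{u_3}{3}\right)$, where $\sigma\colon\Z\to\{\pm1\}$ is arbitrary and the last factor is the Legendre symbol. By the coefficient formula, \eqref{exc} holds with the same $\lambda$ for $a=(1,1,0)$ and both points $\zeta=(1,-1,\exp(\pm2\pi i/3))$. So $f_D\psi=\lambda\psi$. Also $f_D\psi^2$ is an even 3-periodic function of $u_3$, and hence a function of $\psi^2$. Since $1,\psi,\psi^2$ span all functions of the color, $\psi$ is perfect. Changing one value of a constant $\sigma$ gives colorings that are not strongly periodic.
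\end{proof}

The next two examples show that exceptional values alone do not decide forced periodicity, either for a matrix or for a shape.

\begin{example}
Let $f_D=(1+x_1^{-1})(1+x_1^{-2}+x_2^{-1})$ and $\B=\left(\begin{smallmatrix}5&5\\1&1\end{smallmatrix}\right)$. Giving color 2 to the cells with $6\mid u_1+4u_2$ defines a $(D,\B)$-coloring. Since $0\in E(D)$, the columns of $P(\B)$ are equal. The difference of a switching would be annihilated by $f_D$, and hence by all its slices along the line of the switching. These slices would have a common factor. So the line would be horizontal, and the layers of the difference would be $\pm(-1)^{u_1}$ on it. Every second cell of this line would then have color 2, which $\B$ forbids. Thus periodicity is forced.
\end{example}

\begin{example}
Let $D=\{(1,0)\}\cup(\{0,5,10\}\times\{1\})\cup(\{0,3,6,9,12\}\times\{-1\})$. For each primitive 15th root of unity $\omega$ we have $f_D=\omega^{-1}$ on the curve $x_1=\omega$. So $E(D)\neq\emptyset$. Nevertheless all $D$-perfect colorings are two-periodic.

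Indeed, let $(c,c+\delta)$ be a switching along $a^\perp$ for some $\B$. By Lemma~\ref{half}, $f_D$ is constant on a curve $\zeta s^a$. This curve cannot meet all the curves $x_1=\omega$, so $a_1=0$. By Lemma~\ref{half} again, $\delta$ is annihilated by $1+x_1^5+x_1^{10}$ and $1+x_1^3+\dots+x_1^{12}$, and hence by the cyclotomic polynomial $\Phi_{15}(x_1)$. Moreover $x_1^{-1}\delta=\B\delta$. So the rational span of the layers of $\delta$ is a vector space over $\Q[x_1]/(\Phi_{15})$, and at least eight layers are non-zero. One period of a non-zero layer is a $3\times5$ array over $\{0,\pm1\}$ with zero row and column sums, so it has at least two entries $+1$. Different layers have these entries in different cells, which would require 16 cells.
\end{example}

\section{The number of perfect colorings}\label{number}

In this section $D$ generates $\Z^d$. For $c\in\Sol(D,\B)$, let $\Lambda(c)$ be the group of periods of $P(\B)c$. The claim about $u-D$ below extends an observation of Szegedy \cite{Sz} on tilings.

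\begin{lemma}\label{count}
One can compute $N=N(D)$ such that the following hold for every $\B$.
\begin{enumerate}
\item[(a)] In $(D,\B)$-colorings, the color of $u$ determines the multiset of colors in $u-D$. If color $i$ occurs in $c$, then the colors of $c$ are the indices of the non-zero entries of the vectors $\B^k\e_i$, $k\ge0$.
\item[(b)] The colorings $c$ with a given color at the origin give at most $N$ configurations $P(\B)c$.
\item[(c)] Given $c$ and a color, its occurrences in all the colorings $c'$ with $P(\B)c'=P(\B)c$ lie in at most $N$ cosets of $\Lambda(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $G\in\C[t]$ with $G(\lambda)=\bar\lambda$ for all eigenvalues of $\B$. Then $f_{-D}-G(f_D)$ vanishes at the torsion points of $V(c)$, and so $f_{-D}c=G(\B)c$ by Lemma~\ref{cosets}. If $c(0)=\e_i$, it follows that $(f_D^kf_{-D}^lc)(0)=\B^kG(\B)^l\e_i$. The left side is a sum of values of $c$, and every cell contributes for some $k$ and $l$. This proves (a).

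Take $K$ from Lemma~\ref{mann} and a finite set $W\supseteq\{0,\dots,K-1\}^d$ that is connected by steps in $\pm D$. By (a), the colorings with a given color at the origin have at most $N=|D|^{|W|}$ restrictions to $W$. Let $\delta$ be the difference of two colorings that agree on $W$. For an eigenvalue $\lambda\notin E(D)$, let $L_\lambda\in\C[t]$ be 1 at $\lambda$ and 0 at the other eigenvalues. The components of $V(\delta)$ on which $f_D=\lambda$ are at most $K$ points $\zeta$. So for each $j$ the polynomial $\prod_\zeta(x_j-\zeta_j)$ annihilates $L_\lambda(f_D)\delta=L_\lambda(\B)\delta$. As $L_\lambda(\B)\delta$ vanishes on $W$, these recurrences make it vanish everywhere. Finally, $P$ agrees with $\sum_{\lambda\notin E(D)}P(\lambda)L_\lambda$ at all eigenvalues, so $P(\B)\delta=0$ by Lemma~\ref{cosets}. This proves (b), and (c) follows by translating the occurrences to the origin.
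\end{proof}

Suppose now that $E(D)$ is finite. Put $P_0(t)=\prod_{\lambda\in E(D)}(t-\lambda)$, and fix an integer $\rho\ge1$ not smaller than the diameter of the support of $P_0(f_D)$. Let $\Lambda_0(c)$ be generated by the vectors of $\Lambda(c)$ of norm at most $N\rho$. Fix also an integer $m\ge|E(D)|+d!(N\rho)^d$, and put $n_0=m|D|^m$.

\begin{lemma}\label{alternative}
Let $c\in\Sol(D,\B)$.
\begin{enumerate}
\item[(a)] If $\Lambda_0(c)$ has rank $d$, then $c$ uses at most $n_0$ colors.
\item[(b)] If $0\ne a\perp\Lambda_0(c)$, $c+\delta\in\Sol(D,\B)$ and $P(\B)\delta=0$, then $f_{a,b}\delta=0$ for all $b\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The index of $\Lambda(c)$ is at most $d!(N\rho)^d$, so $P(\B)c$ is a combination of at most that many characters. Characters are eigenfunctions of $f_D$. Hence $Q(\B)c=0$ for a non-zero $Q$ of degree at most $m$. In Lemma~\ref{count}(a) it therefore suffices to take $k<m$, and $\B^k\e_i$ has at most $|D|^k$ non-zero entries.

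(b) A layer $\delta_i$ of $\delta$ is annihilated by $P_0(f_D)$ and is supported in a union $U$ of at most $N$ cosets of $\Lambda(c)$. Join two points of $U$ if their distance is at most $\rho$. Among any $N+1$ consecutive points of a path, two differ by a vector of $\Lambda_0(c)$. Deleting the part between them and translating the rest gives a shorter path in $U$ with the same change of $\ip{u}{a}$. So $\ip{u}{a}$ is bounded on each connected component. By the choice of $\rho$, the restriction of $\delta_i$ to a component, extended by zero, is annihilated by $P_0(f_D)$. Apply Lemma~\ref{half} to these restrictions and add the results.
\end{proof}

\begin{theorem}\label{gap}
Let $D$ generate $\Z^d$, and assume that $d=2$ or, more generally, that $E(D)$ is finite. There is a constant $C=C(D)$ such that for every $n\times n$ matrix $\B$ there are either at most $Cn$ or continuum many $(D,\B)$-colorings. In particular, if periodicity is forced, then the periods of each coloring form a subgroup of index at most $Cn$.
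\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may assume that $\Sol(D,\B)$ is finite and that there is no switching. We bound the number of colorings with $c(0)=\e_i$. If $c\mapsto P(\B)c$ is injective on them, there are at most $N$. Otherwise take two of them, $c\neq c'$, with the same image. If $\Lambda_0(c)$ had rank less than $d$, then Lemmas~\ref{alternative}(b) and~\ref{cut} would give a translate of a switching. So the set $J$ of colors of $c$ has at most $n_0$ elements.

Let $\B_J$ be the principal submatrix on $J$. The set $\Sol(D,\B_J)$ is contained in $\Sol(D,\B)$, so it is finite. By Lemma~\ref{count}(a) it contains all the colorings being counted. There are only finitely many matrices of order at most $n_0$ with column sums $|D|$, so its size is bounded in terms of $D$. The last claim holds because the index is the number of translates of the coloring.
\end{proof}

The order of growth is optimal. The coloring by the cosets of a subgroup of index $n$ is always perfect and has $n$ translates, and its matrix forces periodicity if $E(D)=\emptyset$. When $E(D)$ is infinite, Lemma~\ref{count}(b) still gives the bound $Nn$ for all matrices such that $P(\B)$ has distinct columns. For other matrices there need not be even a polynomial bound.

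\begin{theorem}
There is a shape $D$ generating $\Z^3$ such that for every odd prime $k$ some matrix $\B$ of order at most $6^4k^2$ satisfies $8^{\sqrt k/5}\le|\Sol(D,\B)|<\infty$.
\end{theorem}

\begin{proof}
Indices are taken modulo 4. Let $p_1,\dots,p_4$ be $3,5,7,11$, let $M=1155$ be their product, and let $\chi_i$ be the Legendre symbol modulo $p_i$. Let $v_1,\dots,v_4$ be $(1,0),(1,1),(0,1),(-1,1)$, and put $w_1=-v_1$ and $w_2=-v_3$. The shape $D\subseteq\Z^2\times\Z$ consists of
\[
(0,M),\qquad (w_j,t)\ \text{ for } 0\le t<jM,\qquad (v_i,t)\ \text{ for } 0\le t<M,\ p_ip_{i+1}\mid t .
\]
Choose $T\subseteq\Z_k^2$ such that the lines $b+\Z v_i$ with $b\in T$ are distinct and no point outside $T$ lies on three of them. After $l$ points have been chosen, the next one has to avoid at most $24l^2$ lines, so we can achieve $|T|\ge\sqrt k/5$.

Let $\sigma_i\colon\Z^2\to\{0,\pm1\}$ be $v_i$-periodic functions that are non-zero exactly over $T+\Z v_i$ and satisfy $\sigma_1\sigma_2\sigma_3\sigma_4=1$ over $T$. There are at least $8^{|T|}$ choices. Color $(u,t)$ by its \emph{label} $u\bmod k$ together with the eight numbers
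\[
s_i=\chi_i(t)^2,\qquad \psi_i=\sigma_i(u)\chi_i(t)\chi_{i+1}(t).
\]
We check that all these colorings are perfect with one matrix $\B$. Over $T+\Z v_i$ we have $\psi_i^2=s_is_{i+1}$, and over $T$ the product of three distinct $\psi_i$ is $s_1s_2s_3s_4$ times the fourth. So for a fixed label, every function of the color is a combination of monomials in the $s_j$ multiplied by at most two distinct $\psi_l$. The coefficients do not depend on the $\sigma_i$. Let $A_i$ denote averaging over $t+p_ip_{i+1}\Z$ modulo $M$. It annihilates such a monomial unless the $\psi$-part is 1 or $\psi_i$. In these two cases it replaces each $s_j$ with $j\neq i,i+1$ by $1-1/p_j$. The result is invariant under $(v_i,0)$, so it is determined by the color of $(u-v_i,t)$. Similarly, averages over all $t$ depend only on the label. This proves the claim.

Now take any $(D,\B)$-coloring. A cell with label $b$ has $2M$ neighbors with label $b+w_2$, $M$ with label $b+w_1$, and 161 others. Moving from $(u,t)$ to $(u,t+1)$ replaces at most $163<M$ neighbors, so the label does not depend on $t$. The same counts then show that moving by $w_2$ or $w_1$ adds that vector to the label. After a translation the label is therefore $u\bmod k$.

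The only neighbor of $(u,t)$ with the same label is $(u,t+M)$, so the coloring is $M$-periodic in $t$. The matrix also prescribes $A_i\gamma(u+v_i,t)=\gamma(u,t)$ for $\gamma=s_i,s_{i+1},\psi_i$. Hence these three functions have the periods $(0,p_ip_{i+1})$ and $(v_i,0)$. It follows that $s_i$ depends only on $t\bmod p_i$, and the neighbors over $w_1$ show that it is not identically zero. By the Chinese remainder theorem, the $\psi_i$ are determined by the $s_j$ and by their values over $T$ at those $t$ where all $s_j$ equal 1.

Fix such a $t$ and a coset of $k\Z^2$ over $T$. There $\psi_i=(-1)^{\alpha_i}$ with $\sum_i\alpha_i=0$ in $\Z_2$. The function $\alpha_i$ is $kv_i$-periodic, and it is annihilated by $\prod_{j\ne i}(X^{kv_j}-1)$. So it is a sequence over $\Z_2$ that satisfies a fixed non-trivial recurrence, and there are finitely many possibilities. Thus $\Sol(D,\B)$ is finite.
\end{proof}

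\section{Switchings of two-periodic colorings}\label{plane}

In the plane the obstruction in Theorem~\ref{main} can be given a finite description. The difficulty is that a switching occupies a set of density zero, which the passage to a periodic coloring has to preserve.

\begin{theorem}\label{witness}
Let $d=2$. If $(D,\B)$ does not force periodicity, then there is a switching $(c,c+\delta)$ in which $c$ is two-periodic and $\delta$ is periodic along its line.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} there is a switching $(c,c+\delta)$. Let $S\subseteq\Z v_1$ be the support of $\delta$, with $v_1$ primitive. Each part of $\det(f_D\I-\B)$ supported on a line parallel to $v_1$ annihilates $\delta$, so $\delta$ is periodic in this direction. On $S$ the value of $\delta$ determines that of $c$. It suffices to make $c$ two-periodic without changing it on $S$.

\emph{Step 1: a decomposition.} The components of $V(c)$ are proper torsion cosets. Grouping the summands in Lemma~\ref{cosets} and taking real parts, we write
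\[
c=\varphi_1+\dots+\varphi_m .
\]
Here $\varphi_j$ is bounded, is annihilated by all real matrix polynomials that annihilate $c$, and has a non-zero period $h_j\in\Z v_j$. The vectors $v_j$ are primitive and pairwise non-parallel, and we allow $\varphi_1=0$. Choose $q$ such that $qv_1$ is a period of $\delta$, every component of $V(c)$ has a point of order dividing $q$, $qv_j\in\Z h_j$, and $q\Z^2\subseteq\Z h_j+\Z h_k$ for $j\ne k$.

Any product of $m-1$ polynomials $X^h-1$ with $h\in q\Z^2$ lies in the ideal of $\Z[X^{\pm1}]$ generated by $X^{h_j}-1$ and $\prod_{k\ne j}(X^{h_k}-1)$. Both generators map $\varphi_j$ to a function with values in $\Z^n$. By Newton's interpolation formula, on each coset of $q\Z^2$ the function $\varphi_j$ is congruent modulo $\Z^n$ to a real polynomial map of degree less than $m$.

\emph{Step 2: the summands become two-periodic modulo $\Z^n$.} If $r\equiv1\pmod q$, then $z\mapsto z^r$ maps each component of $V(c)$ into itself. So $f_D(X^r)-f_D(X)$ annihilates $c$ and every $\varphi_j$. It follows that $u\mapsto\varphi_j(ru)$ satisfies \eqref{eq}. Also $c(ru)=c(u)$ for $u\in S$.

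The coefficients of the polynomial maps in Step 1 lie in a group $\frac1L\Z+\sum_i\Z\beta_i$, where 1 and the finitely many $\beta_i$ are rationally independent. By Weyl's equidistribution theorem there is a sequence of integers $r\equiv1\pmod{qL}$ along which $r^l\beta_i\to0$ modulo 1 for all $i$ and $1\le l\le m$. Pass to a subsequence along which all $\varphi_j(ru)$ converge pointwise, and replace the $\varphi_j$ and $c$ by the limits. The new $\varphi_j$ are bounded $qv_j$-periodic solutions of \eqref{eq}, and they are $qL\Z^2$-periodic modulo $\Z^n$. In particular they take finitely many values.

\emph{Step 3: the summands become two-periodic.} We treat $j=1,\dots,m$ in turn. Choose coordinates with $v_j=(1,0)$. After replacing $q$ by a multiple, we may assume inductively that all $\varphi_k$ are $q\Z^2$-periodic modulo $\Z^n$, that $\varphi_1,\dots,\varphi_{j-1}$ are $q\Z^2$-periodic, and, if $j>1$, that $c$ is constant on $u+q\Z^2$ for each $u\in S$. Replace $(\varphi_1,\dots,\varphi_m)$ by a limit of its translates by multiples of $(q,0)$ that is recurrent along $(q,0)$. This preserves the stated properties and the values of $c$ on $S$.

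Let $A$ average along $\Z(q,0)$ with an invariant mean. Each $Ac(u)$ is a probability vector. By recurrence,
\begin{equation}\label{rec}
Ac(u)\in\Z^n\quad\Longrightarrow\quad Ac(u)=c(u).
\end{equation}
For $k\neq j$ the function $A\varphi_k$ has the periods $(q,0)$ and $qv_k$. So $Ac-\varphi_j$ is two-periodic.

Write $\varphi_j(u)=\sum_{\omega^q=1}\omega^{-u_1}\psi_\omega(u_2)$. Each $\psi_\omega$ takes finitely many values and satisfies $f_D(\omega,x_2)\psi_\omega=\B\psi_\omega$. If $f_D(\omega,x_2)$ is constant, this is a condition on each value separately. Otherwise $\det(f_D(\omega,x_2)\I-\B)\ne0$, and $\psi_\omega$ is periodic. Let $p$ be a positive multiple of $q$, of these periods and of a vertical period of $Ac-\varphi_j$. Put $\bar u=(u_1,u_2\bmod p)$. Then $u\mapsto\varphi_j(\bar u)$ is a two-periodic solution of \eqref{eq}. Substituting it for $\varphi_j$ changes $c$ into
\[
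\tilde c(u)=c(u)+\varphi_j(\bar u)-\varphi_j(u)=c(u)+Ac(\bar u)-Ac(u).
\]
The difference $Ac(\bar u)-Ac(u)$ lies in $\Z^n$. Two distinct probability vectors with an integer difference are both basis vectors. Hence \eqref{rec} shows that $\tilde c(u)$ is $c(u)$ or $c(\bar u)$. So $\tilde c\in\Sol(D,\B)$, and every monochromatic coset of $q\Z^2$ keeps its color.

Finally, let $j=1$ and $\bar u\in S$. Then $Ac(\bar u)=c(\bar u)$, so $Ac(u)\in\Z^n$, and \eqref{rec} gives $\tilde c(u)=c(\bar u)$. Thus $\tilde c$ agrees with $c$ on $S$ and is constant on each coset of $p\Z^2$ that meets $S$. This completes the induction, after which $c$ is two-periodic.
\end{proof}

\section{Algorithmic aspects}\label{algorithms}

Demaine and Langerman \cite[Theorem 1.1]{DL} proved that for every fixed $d\ge3$ it is undecidable whether a given finite set tiles $\Z^d$ by translations. We use this for the negative part of the next theorem.

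\begin{theorem}\label{decide}
The question whether a given pair $(D,\B)$ forces periodicity is decidable for $d=2$ and undecidable for every $d\ge3$.
\end{theorem}

\begin{proof}
Let $d=2$. If periodicity is not forced, a search finds a switching as in Theorem~\ref{witness}, since each candidate is checked by finitely many equations. If it is forced, then by Theorem~\ref{main} all colorings are $q\Z^2$-periodic for some $q$. By compactness there is then a finite square on which every pattern that obeys \eqref{eq} has equal colors at $(0,0)$, $(q,0)$ and $(0,q)$. Conversely, such a square proves forced periodicity. We run the two searches in parallel.

For $d\ge3$, let $\B=\left(\begin{smallmatrix}|D|-1&|D|-1\\1&1\end{smallmatrix}\right)$. The $(D,\B)$-colorings correspond to the tilings by $-D$. If periodicity is not forced, a tiling exists. If it is forced, then either there is a strongly periodic tiling or some finite box cannot be covered, and Wang's parallel search \cite{Wa} tells which. So an algorithm for forced periodicity would decide tilability.
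\end{proof}

In the last theorem the number of colors is not bounded in advance. We use a theorem of Courcelle (see \cite{CE}): given $k$ and a monadic second-order sentence about binary relations, one can decide whether the sentence has a finite model of tree-width at most $k$.

\begin{theorem}\label{shape}
It is decidable whether all $D$-perfect colorings are two-periodic for a given $D\subseteq\Z^2$.
\end{theorem}

\begin{proof}
Let $H$ be the group generated by $D$. If $H$ has rank one, the answer is negative, since any coloring that is constant on the cosets of $H$ is perfect. If $H$ has rank two, we may replace $\Z^2$ by $H$: the finitely many cosets are colored independently, and a perfect coloring of $H$ extends by one new color. So let $D$ generate $\Z^2$. By Theorem~\ref{main} we have to decide whether some matrix has a switching.

Using Lemma~\ref{planar}, compute the constants of Section~\ref{number} with $\rho\ge q_0\diam D$. By Theorem~\ref{decide} we can test all matrices of order at most $n_0$ with column sums $|D|$. Suppose that none of them has a switching, and let $(c,c+\delta)$ be a switching for some $\B$ along a primitive vector $v\perp a$. By Lemma~\ref{count}(a) both colorings use the same colors, so they use more than $n_0$. By Lemma~\ref{alternative}(a), $\Lambda_0(c)$ has rank at most one.

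By Lemmas~\ref{half} and~\ref{planar}, $\|v\|\le\diam D$ and $\delta$ is $q_0v$-periodic. So $c$ is constant on some progression $u+\Z q_0v$. Lemma~\ref{count}(c) gives $qv\in\Lambda_0(c)$ for some $q\in\{q_0,2q_0,\dots,Nq_0\}$, and hence $a\perp\Lambda_0(c)$. By Lemma~\ref{alternative}(b), for each $h\in\Lambda(c)$ the difference $(X^h-1)c$ is annihilated by all $f_{a,b}$ with $b\ne0$. Taking $h=qv$ and using Lemma~\ref{planar} gives $(X^{qv}-1)^2c=0$. As $c$ is bounded, it is $qv$-periodic.

Choose coordinates with $v=(1,0)$, and take $h\in\Lambda(c)$ with the least positive second coordinate $p$. For every $l\in\Z$, replace $c$ by $X^{lh}c$ on the strip $lp\le u_2<(l+1)p$. By Lemma~\ref{cut} the result is a $(D,\B)$-coloring, and neither $P(\B)c$ nor row 0 has changed. It is periodic under $\Gamma=\Z qv+\Z h$, which has index at most $q$ in $\Lambda(c)$. We have obtained a $\Gamma$-periodic perfect coloring that has a $(q,0)$-periodic switching along row 0 and in which each color occupies at most $Nq$ cosets of $\Gamma$.

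There are finitely many pairs $(v,q)$, and we treat each separately. Encode the coloring by the finite set $\Z^2/\Gamma$, the two unit translations, and the equivalence relation of having the same color. A monadic second-order sentence expresses the following:
\begin{itemize}
\item the two permutations commute and act transitively, and the order of the first divides $q$;
\item equivalent elements have equivalent $D$-neighborhoods up to a permutation of $D$;
\item there are an origin and $q$ further elements whose colors, repeated along row 0 of the lifted coloring of $\Z^2$, give a switching.
\end{itemize}
The last condition involves only finitely many translates of these $q+1$ elements. Every finite model of the sentence yields a switching.

It remains to bound the tree-width of the model constructed above. Let $\mu(u)$ be the least number of steps in $\pm D$ from $u$ to a cell of one fixed color. By Lemma~\ref{count}(a) it depends only on the color of $u$. A unit translation changes $\mu$ by at most a computable constant $k_1$. In the cylinder $\Z_q\times\Z$ the number of steps needed to reach $u$ from the origin is $|u_2|/\max_{w\in D}|w_2|$, up to a computable constant. So the spheres of the cylinder have computably bounded size. Each level set of $\mu$ in $\Z^2/\Gamma$ is covered by the images of at most $Nq$ such spheres. The unions of $k_1+1$ consecutive level sets therefore form a path decomposition of computably bounded width, and Courcelle's theorem applies.
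\end{proof}

\section{Conclusions}

In every dimension, a switching inside one hyperplane is the only obstruction to forced periodicity of perfect colorings, and the exceptional values of the shape give a sufficient condition in terms of the matrix. In the plane the obstruction can be detected by an algorithm. For generating shapes its absence gives an optimal bound on the number of colorings and on their periods. Neither of these two facts extends to dimension three.

We do not know whether Theorem~\ref{shape} holds for $d\ge3$. We have also made no attempt to find efficient algorithms in the plane.

\end{document}
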